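\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Ex}{\mathbb{E}}

\title{Near-Optimal Max-Cut Clustering Utilizing Warm-Start QAOA\\ at Constant Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A data set can be divided into two clusters by finding a maximum cut of its distance graph. This research proves that the warm-start Quantum Approximate Optimization Algorithm (QAOA) does this almost optimally with a number of layers that does not grow with the data set. For every $\varepsilon>0$, a depth depending only on $\varepsilon$ gives expected approximation ratio at least $1-\varepsilon$ on every finite metric data set. For large data sets the depth is $2^{\poly(1/\varepsilon)}$. The angles need no training. The warm start only fixes the labels of outliers, and on its own it is no better than a random cut. The same proof shows that standard QAOA, at constant depth and with fixed angles, reaches ratio $1-\varepsilon$ for Max-Cut on every dense graph.
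\end{abstract}

\section{Introduction and Motivation}
Clustering looks for groups in data that carry no labels. In Max-Cut clustering, the records are split into two groups so that the total distance between the groups is as large as possible. The objective is an Ising Hamiltonian, so it can be passed to QAOA \cite{Farhi} or to its warm-start variant \cite{Egger}.

Beaulieu and Pham \cite{BP} found that Warm-start QAOA matched an exact classical solver on five records, and they continued the comparison in \cite{BP2}. They obtained the warm start by giving a non-convex relaxation to the Gurobi optimizer. The Max-Cut objective is multilinear, however, so its relaxation to the unit cube has the same optimal value as the binary problem \cite{Rosenberg,Tate}. A global solution of that relaxation already solves the clustering task. The motivation for this project was to decide whether the quantum circuit itself can do the clustering, on every data set and at every size.

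\section{Innovation}
The innovation is a worst-case guarantee arbitrarily close to the optimum, at a depth independent of the input. Depth means the number of QAOA layers. The remaining terms are defined in Sections~\ref{sec:data} and~\ref{sec:methods}.

\begin{theorem}[Warm-start QAOA]\label{thm:ws}
For every $\varepsilon\in(0,1)$ there is an integer $p(\varepsilon)$ such that, on every finite metric data set, Warm-start QAOA with the warm start \eqref{eq:warm} and at most $p(\varepsilon)$ layers outputs a cut $x$ with
\[
\Ex\,\cut(x)\ge(1-\varepsilon)\OPT .
\]
When the mean distance is scaled to one, the angles depend only on $\varepsilon$ and the number of unfrozen records. For $n\ge n_0(\varepsilon)$ records, the depth is at most $2^{\poly(1/\varepsilon)}$.
\end{theorem}

This follows from a statement about all dense Quadratic Unconstrained Binary Optimization (QUBO) problems.

\begin{theorem}[Standard QAOA]\label{thm:base}
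For every $\zeta\in(0,1)$ and $m\ge1$ there is a single list of angles with the following property. For every objective
\begin{equation}\label{eq:E}
E(x)=\frac1{m^2}\sum_{i<j}a_{ij}x_ix_j+\frac1m\sum_i b_ix_i,\qquad a_{ij},b_i\in[-1,1],
\end{equation}
on $\{\pm1\}^m$, standard QAOA with cost $E$ outputs $x$ with $\Ex\,E(x)\le\min E+\zeta$. The depth is bounded by a function of $\zeta$ alone, and it is at most $2^{\poly(1/\zeta)}$ for $m\ge m_0(\zeta)$.
\end{theorem}

Earlier guarantees are of three kinds. First, QAOA converges to the optimum of a fixed instance as the depth grows \cite{Farhi}, and so does Warm-start QAOA under suitable conditions \cite{Tate}. These results give no depth bound that is uniform in the size. Second, Warm-start QAOA can inherit a guarantee from its classical input, such as the Goemans--Williamson ratio $0.878$ \cite{Egger}. Improving on a good input can be difficult \cite{Cain}, and the gains reported for regularized warm starts \cite{He} rest on simulation and hardware tests. Third, near-optimality at constant depth is known for special objectives: cycles \cite{Marwaha}, certain near-symmetric problems \cite{MZ}, and constructed oracle problems \cite{HermanDepth}.

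The closest result is a recent preprint showing that QAOA approaches the ground-state energy of the Sherrington--Kirkpatrick model \cite{SK}. It concerns an average over random couplings in the infinite-size limit, and it gives no depth bound. It works on a finer energy scale than \eqref{eq:E}, so neither result implies the other. To our knowledge, Theorems~\ref{thm:ws} and~\ref{thm:base} are the first to show that constant-depth QAOA, with no classical optimizer, is an approximation scheme on every instance of a natural NP-hard class.

\section{Applicability}
Theorem~\ref{thm:ws} assumes only the triangle inequality. The data may have any dimension, need not come from a statistical model, and need not contain separated clusters. The guarantee holds for a single measurement with no post-processing.

Classical approximation schemes are known for dense and metric Max-Cut \cite{AKK,FK,VK}, and no speed-up over them is claimed. The result concerns what the QAOA circuit can achieve by itself. The constants are far too large for present hardware, the gates are assumed noiseless, and each cost layer contains $O(n^2)$ two-qubit gates. Some restriction on the instances is necessary, because on certain bounded-degree graphs the ratio of standard QAOA stays bounded away from one at every constant depth \cite{Bravyi}.

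\section{Role of the Warm Start}
In a metric data set, a few distant records can carry most of the total weight. The additive error of Theorem~\ref{thm:base}, which is measured against the largest weight, is then too coarse. The warm start places all such records in one cluster and leaves every other qubit unbiased. It takes $O(n^2)$ arithmetic operations. Measuring the initial state separates each pair with probability at most $1/2$, so every gain over a random cut comes from the circuit.

\section{Future Applications}
Theorem~\ref{thm:base} allows couplings of either sign and linear terms. It therefore also applies, with additive error, to two-cluster correlation clustering and to dense clustering problems in which a fraction of the labels is known. Two questions remain open: whether the method extends to more than two clusters, and whether Theorem~\ref{thm:ws} holds with no warm start.

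\section{Technology Stack}
The work is mathematical, and no simulations or experiments are reported. The proofs use two published results.

\paragraph{Logarithmic Sobolev inequality \cite{Gross}.}
Let $N=\sum_{j=1}^m(1-X_j)/2$ act on real functions on $\{\pm1\}^m$, where $X_j$ flips coordinate $j$. Under the uniform measure, $\Ex u^2=1$ implies $\Ex[u^2\ln u^2]\le2\,\Ex[u\,Nu]$.

\paragraph{Adiabatic theorem \cite[Theorem 3]{JRS}.}
Suppose $H(s)=H_0+sH_1$ has a simple lowest eigenvalue with gap at least $\Delta$ for all $s\in[0,1]$. Evolve the ground state of $H(0)$ under $H(t/T)$ for time $T$. Up to a phase, the result is within
$O\big(T^{-1}(\|H_1\|\Delta^{-2}+\|H_1\|^2\Delta^{-3})\big)$
of the ground state of $H(1)$.

\medskip\noindent
Here and below, the constants in $O(\cdot)$ and $\poly(\cdot)$ are absolute.

\section{Data}\label{sec:data}
The input consists of $n$ records with symmetric distances $w_{ij}\ge0$, not all zero, that satisfy $w_{ii}=0$ and the triangle inequality. For $x\in\{\pm1\}^n$ let
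\[
\cut(x)=\sum_{i<j}w_{ij}\frac{1-x_ix_j}{2},\qquad \OPT=\max_x\cut(x),\qquad
r_i=\frac1n\sum_jw_{ij},\qquad D=\frac1n\sum_ir_i .
\]
We call $D$ the mean distance. A uniformly random cut shows that $\OPT\ge n^2D/4$.

For the objective \eqref{eq:E}, set $a_{ji}=a_{ij}$ and $a_{ii}=0$. On $\mathbb R^m$ we use the averaged inner product $(u,v)=\frac1m\sum_iu_iv_i$ and the corresponding norms $\|u\|_1\le\|u\|_2\le\|u\|_\infty$. Products and scalar functions of vectors act by coordinates. Define $(Au)_i=\frac1m\sum_ja_{ij}u_j$. Then $A$ is symmetric, $\|Au\|_\infty\le\|u\|_1$, and
\[
E(u)=\tfrac12(u,Au)+(b,u).
\]
Let $x^*\in\{\pm1\}^m$ be a minimizer and let $E_*=E(x^*)$. Since $E$ is multilinear, all $u,v\in[-1,1]^m$ satisfy
\begin{equation}\label{eq:Elip}
0\le E(u)-E_*\le3,\qquad |E(u)-E(v)|\le2\|u-v\|_1 .
\end{equation}

\section{Methods}\label{sec:methods}
\subsection{Strategies for using Quantum Fluctuations for Clustering}
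The state $|+\rangle^{\otimes m}$ is a superposition of strings $\xi$ whose local fields $A\xi$ typically have size $m^{-1/2}$. We build a constant-depth QAOA circuit $U$, called the decoder, that amplifies these fluctuations into a solution of energy $F(\xi)$. On states of bounded mixer energy, $U^\dagger E(Z)U$ acts almost as multiplication by $F$.

A bias of order $m^{-1/2}$ on each qubit is enough to make $F$ nearly optimal, and such a bias costs only a constant amount of mixer energy. The mixer plus a constant multiple of $F$ therefore has a nearly optimal ground state. We show that its spectral gap is bounded below independently of $m$, so a constant number of annealing steps prepares that state.

Several ingredients come from earlier work. The classical spin maps below are those of mean-field approximate optimization \cite{MF}. The first gate of the decoder is a weighted form of one-axis twisting \cite{KU}. Conjugating a phase by a state preparation circuit is familiar from amplitude amplification \cite{BHMT}. That only a low-rank part of a dense matrix matters underlies the classical scheme of \cite{FK}. Gap bounds from positivity and hypercontractivity appear in \cite{Aida} and, for adiabatic optimization, in \cite{HermanGap}. The new steps are the decoder and its use as an annealing potential.

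\subsection{Warm-Start QAOA}
We follow \cite{Egger}, up to a scaling and shift of the mixer. For $c\in[0,1]^n$ let $|c_i\rangle=\sqrt{1-c_i}\,|0\rangle+\sqrt{c_i}\,|1\rangle$ and $B=\sum_i(1-|c_i\rangle\langle c_i|)$. With $C=\cut(Z)$, the algorithm measures
\[
e^{-i\beta_pB}e^{-i\gamma_pC}\cdots e^{-i\beta_1B}e^{-i\gamma_1C}\,|c_1\rangle\otimes\cdots\otimes|c_n\rangle
\]
in the computational basis. The angles are arbitrary real numbers. Standard QAOA is the case in which every $c_i$ equals $1/2$. On $m$ qubits its mixer is
\[
N=\sum_{j=1}^m\Pi_j,\qquad \Pi_j=(1-X_j)/2 .
\]
Our warm start is
\begin{equation}\label{eq:warm}
c_i=0\ \text{ if } r_i>\kappa D,\qquad c_i=\tfrac12\ \text{ otherwise},\qquad \kappa=16/\varepsilon .
\end{equation}
Records with $c_i=0$ are called frozen.

Any product of the operators $e^{-i\theta E(Z)}$ and $e^{-i\beta N}$ is a standard QAOA circuit once zero angles are inserted, and so is its inverse. We use two gates of this kind:
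\[
R(\beta)=\exp\Big(-\frac{i\beta}2\sum_jX_j\Big),\qquad
K(\gamma,\gamma')=\exp\Big(-\frac{i\gamma}{2m}\sum_{j<k}a_{jk}Z_jZ_k-\frac{i\gamma'}2\sum_jb_jZ_j\Big).
\]
The first equals $e^{i\beta N}$ up to a phase. The second is a spin echo. Since $e^{-i\pi N}=X^{\otimes m}$ reverses only the linear term of $E$,
\[
K(\gamma,\gamma')=e^{-i\pi N}e^{-im(\gamma-\gamma')E(Z)/4}\,e^{-i\pi N}e^{-im(\gamma+\gamma')E(Z)/4}.
\]

Each gate has a \emph{classical map}, which acts on configurations $s=(s_1,\dots,s_m)$ of unit vectors in $\mathbb R^3$. The map of $R(\beta)$ rotates every $s_i$ about the $x$ axis by $\beta$. The map of $K(\gamma,\gamma')$ rotates $s_i$ about the $z$ axis by $\gamma(As^z)_i+\gamma'b_i$.

\subsection{Warm-Start QAOA Process}
\begin{itemize}
\item Compute the row means $r_i$ and prepare the warm start \eqref{eq:warm}.
\item Apply the decoder, one weak cost layer, the inverse decoder and one weak mixer layer.
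\item Repeat the previous step a constant number of times, increasing the cost angle linearly.
\item Apply the decoder once more and measure.
\end{itemize}

\section{Results}
A function $F$ on $\{\pm1\}^m$ is identified with the diagonal operator $F(Z)$. We call it \emph{$L$-smooth} if $|F|\le L$ and flipping one coordinate changes $F$ by at most $L/\sqrt m$. For a state vector $\psi$, put $\|\psi\|_*^2=\langle\psi|(1+N)|\psi\rangle$.

If $F$ is $L$-smooth, then $\|[\Pi_j,F]\|\le L/(2\sqrt m)$. Hence $\|\Pi_jF\psi\|\le L\|\Pi_j\psi\|+L\|\psi\|/(2\sqrt m)$. Taking the Euclidean norm over $j$ gives $\|N^{1/2}F\psi\|\le L\|N^{1/2}\psi\|+L\|\psi\|/2$, and so
\begin{equation}\label{eq:tame}
\|F\psi\|_*\le2L\|\psi\|_* .
\end{equation}

\subsection{Decoder Results}
\subsubsection{Amplification Flow}
Fix $0<\delta\le1/2$ and put $J=\lceil4\pi/\delta^2\rceil$. Let $f$ be the Fej\'er mean of the square wave $\operatorname{sgn}(\sin h)$:
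\[
f(h)=\sum_{k\text{ odd},\ 0<k<J}f_k\sin kh,\qquad f_k=\frac4{\pi k}\Big(1-\frac kJ\Big).
\]
Then
\begin{equation}\label{eq:f}
|f|\le1,\qquad |f'|\le2J,\qquad hf(h)\ge|h|-\delta^2\quad\text{for }|h|\le2 .
\end{equation}
The first bound holds because $f$ is an average of the square wave, and the second follows from the coefficients. For the third, the Fej\'er kernel is a probability density on $[-\pi,\pi]$ bounded by $\pi/(2Ju^2)$ at $u$. For $0<|h|\le2$ the square wave is constant within distance $|h|/2$ of $h$. Therefore $|f(h)-\operatorname{sgn}h|\le4\pi/(J|h|)$.

For $\xi\in\{\pm1\}^m$, let $\varphi(t)\in\mathbb R^m$ solve, for $\delta\le t\le\pi/2$,
\begin{equation}\label{eq:flow}
\dot\varphi=-f(h),\qquad h=A\sin\varphi+b\sin t,\qquad \varphi(\delta)=\delta^2\sqrt m\,A\xi .
\end{equation}
Note that $\|h\|_\infty\le2$. Define $F(\xi)=E(\sin\varphi(\pi/2))$.

\begin{lemma}\label{lem:flow}
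The function $F-E_*$ takes values in $[0,3]$ and is $e^{\pi J}$-smooth. If $m\ge\delta^{-6}$, there is a unit vector $\chi$ with
\[
\langle\chi|N|\chi\rangle\le\delta^{-4},\qquad \langle\chi|F|\chi\rangle\le E_*+O(\sqrt\delta).
\]
\end{lemma}

\begin{proof}
The range follows from \eqref{eq:Elip}. Flipping one coordinate of $\xi$ moves $\varphi(\delta)$ by at most $2\delta^2/\sqrt m$ in the maximum norm, and the vector field in \eqref{eq:flow} is $2J$-Lipschitz in that norm. By Gronwall's inequality and \eqref{eq:Elip}, $F$ changes by at most $4\delta^2e^{\pi J}/\sqrt m$. This proves smoothness.

\emph{A pointwise bound on $F$.} Fix $\xi$ and set
\[
\rho=\delta\sqrt m\,A\xi-x^*,\qquad \vartheta(t)=\varphi(t)-\delta\rho,\qquad u(t)=\frac{\sin\vartheta(t)}{\sin t}.
\]
We have $\vartheta(\delta)=\delta x^*$ and $|\dot\vartheta_i|\le1$, so $|\vartheta_i(t)|\le t$. It follows that $u(\delta)=x^*$, that $u(t)\in[-1,1]^m$, and that $\cos\vartheta_i\ge\cos t\ge0$.

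Let $\tilde h=A\sin\vartheta+b\sin t=(Au+b)\sin t$. By \eqref{eq:f},
$\tilde h_if(h_i)\ge|\tilde h_i|-\delta^2-2|h_i-\tilde h_i|$. Therefore
\begin{align}
\sin^2t\;\frac{d}{dt}E(u)
&=\frac1m\sum_i\big(-\tilde h_if(h_i)\cos\vartheta_i-\tilde h_iu_i\cos t\big)\nonumber\\
&\le\frac1m\sum_i|\tilde h_i|(\cos t-\cos\vartheta_i)+\delta^2+2\|h-\tilde h\|_1
\;\le\;\delta^2+2\|h-\tilde h\|_1 .\label{eq:lyap}
\end{align}
Since $1-\cos y\le|y|$, the mean value theorem gives
$|\sin\varphi_i-\sin\vartheta_i-\delta\rho_i|\le\delta|\rho_i|(t+\delta|\rho_i|)$. Applying $A$, we obtain
\[
\|h-\tilde h\|_1\le\delta\|A\rho\|_2+\delta t\|\rho\|_2+\delta^2\|\rho\|_2^2 .
\]
Integrating \eqref{eq:lyap} with $1/\sin^2t\le3/t^2$ yields
\[
E(u(\pi/2))-E_*\le3\delta+6\|A\rho\|_2+6\delta\ln\frac{\pi}{2\delta}\,\|\rho\|_2+6\delta\|\rho\|_2^2 .
\]
Also $\|\sin\varphi(\pi/2)-u(\pi/2)\|_1\le\delta\|\rho\|_2$. By \eqref{eq:Elip},
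\begin{equation}\label{eq:point}
F(\xi)\le E_*+6\|A\rho\|_2+O\big(\sqrt\delta\,(1+\|\rho\|_2^2)\big).
\end{equation}

\emph{The state $\chi$.} Let $g=A(A^2+\delta^2)^{-1}x^*$, so that $Ag-x^*=-\delta^2(A^2+\delta^2)^{-1}x^*$. The spectral theorem and the bound $\|Av\|_\infty\le\|v\|_2$ give
\[
\|g\|_2\le\frac1{2\delta},\qquad \|g\|_\infty\le\delta^{-2},\qquad \|Ag-x^*\|_2\le1,\qquad \|A(Ag-x^*)\|_2\le\frac\delta2 .
\]
Put $\bar\xi=g/(\delta\sqrt m)$, which lies in $[-1,1]^m$ because $m\ge\delta^{-6}$. Define
\[
\chi=\bigotimes_j\Big(\sqrt{(1+\bar\xi_j)/2}\,|0\rangle+\sqrt{(1-\bar\xi_j)/2}\,|1\rangle\Big).
\]
Its mixer energy is $\frac12\sum_j\big(1-(1-\bar\xi_j^2)^{1/2}\big)\le\frac12\sum_j\bar\xi_j^2=\|g\|_2^2/(2\delta^2)\le\delta^{-4}$.

Measuring $\chi$ gives independent signs $\xi_j$ with means $\bar\xi_j$. Thus $\Ex\rho=Ag-x^*$, and each $\rho_i$ has variance at most $\delta^2$. Hence $\Ex\|\rho\|_2^2\le1+\delta^2$ and $\Ex\|A\rho\|_2\le3\delta/2$. Averaging \eqref{eq:point} completes the proof.
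\end{proof}

The state $\chi$ depends on the unknown optimum. It is used only in the analysis.

\subsubsection{Gate Sequence}
\begin{lemma}\label{lem:gates}
For every $\alpha\in(0,1)$ there is a sequence of at most $2^{\poly(J)}/\alpha$ gates $R$ and $K$, with parameters depending only on $\delta$ and $\alpha$, that has the following property. For all $m,A,b,\xi$, its classical maps take the configuration $(\cos\varphi_i(\delta),\sin\varphi_i(\delta),0)_{i\le m}$ to a configuration $s$ with $|E(s^z)-F(\xi)|\le\alpha$.
\end{lemma}

\begin{proof}
We measure configurations in the norm $\max_i|s_i|$. Begin with $R(\pi/2)$, which gives $s_i=(\cos\varphi_i(\delta),0,\sin\varphi_i(\delta))$.

For an arbitrary configuration $s$ and time $t$, write $h=As^z+b\sin t$. Apply $K(\omega,\omega\sin t)$, then $R(\tau)$, then $K(-\omega,-\omega\sin t)$. After the first map the $y$ components are $s^x\sin\omega h+s^y\cos\omega h$. To first order, the second map adds $\tau$ times this vector to $s^z$, which changes the angle of the third map. Taylor expansion shows that the combined effect is
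\[
s_i\mapsto s_i+\tau\,\Omega_i^\omega\times s_i+O\big(\tau^2(1+|\omega|)^2\big),
\]
where
\[
\Omega^\omega_i=\Big(\cos\omega h_i,\ -\sin\omega h_i,\ -\omega\big[A(s^x\sin\omega h+s^y\cos\omega h)\big]_i\Big).
\]
For $|\omega|\le J$, these vector fields are bounded and Lipschitz in $(t,s)$ on the product of unit balls. The constants are $\poly(J)$ and do not depend on $m$, because $\|Av\|_\infty\le\|v\|_\infty$.

Choose a step $\tau_0\le1$. For each odd $k$ with $0<k<J$, apply this three-gate sequence with $(\omega,\tau)=(k,-f_k\tau_0/2)$ and then with $(\omega,\tau)=(-k,f_k\tau_0/2)$. The resulting block of $O(J)$ gates acts as
\[
s_i\mapsto s_i+\tau_0\,\Omega_i\times s_i+O\big(\poly(J)\tau_0^2\big),\qquad
\Omega_i=\Big(0,\ f(h_i),\ \big[A(s^yf'(h))\big]_i\Big).
\]
When $s^y=0$, the field $\Omega_i$ points along the $y$ axis. So the curve $s_i(t)=(\cos\varphi_i(t),0,\sin\varphi_i(t))$ given by \eqref{eq:flow} solves $\dot s_i=\Omega_i\times s_i$.

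Divide $[\delta,\pi/2]$ into equal steps $\tau_0$ and use one block per step. The distance $e_l$ from this curve after $l$ blocks satisfies $e_0=0$ and $e_{l+1}\le(1+\poly(J)\tau_0)e_l+\poly(J)\tau_0^2$. The final distance is therefore at most $2^{\poly(J)}\tau_0$. Choose $\tau_0$ to make this at most $\alpha/2$, and apply \eqref{eq:Elip}.
\end{proof}

\subsubsection{Quantum Circuit}
The first gate of the decoder has a parameter of order $\sqrt m$. As a result, the circuit follows a different classical trajectory for each string $\xi$. The next lemma expresses this as an operator estimate, which allows the decoder to be used in superposition.

\begin{lemma}\label{lem:mf}
Let $U=U_d\cdots U_1\,K(\delta^2\sqrt m,0)$, where $U_1,\dots,U_d$ are gates $R$ or $K$ whose parameters do not depend on $m$. Let $s(\xi)$ be the image of $(\cos\varphi_i(\delta),\sin\varphi_i(\delta),0)_{i\le m}$ under their classical maps, and let $F_U(\xi)=E(s^z(\xi))$. There is a constant $\Gamma$, depending only on $\delta$ and the list of parameters, such that for all $m,A,b,\psi$,
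\[
\big\|(U^\dagger E(Z)U-F_U)\psi\big\|\le\Gamma m^{-1/2}\|\psi\|_* .
\]
\end{lemma}

\begin{proof}
In this proof, constants may depend on $\delta$ and the list of parameters, but not on $m$, $A$, $b$ or a qubit index. ``Smooth'' means $L$-smooth for such a constant $L$. Smoothness is preserved by sums and products of boundedly many functions, by averages, and by $\theta\mapsto e^{i\theta}$ for real $\theta$.

Write $P\approx Q$ if $\|(P-Q)\psi\|\le\mathrm{const}\cdot m^{-1/2}\|\psi\|_*$ for all $\psi$. This relation is preserved by averages and by left multiplication with operators of bounded norm. By \eqref{eq:tame}, it is also preserved by right multiplication with smooth functions. If $\hat\theta$ is Hermitian and $\theta$ is real and smooth, then
\begin{equation}\label{eq:duh}
\hat\theta\approx\theta\quad\Longrightarrow\quad e^{\pm i\hat\theta}\approx e^{\pm i\theta},
\end{equation}
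because $e^{i\hat\theta}-e^{i\theta}=i\int_0^1e^{i(1-u)\hat\theta}(\hat\theta-\theta)e^{iu\theta}\,du$.

\emph{Step 1: a law of large numbers.} We claim that $L$-smooth functions $F_1,\dots,F_m$ satisfy
\begin{equation}\label{eq:lln}
\frac1m\sum_jX_jF_j\approx\frac1m\sum_jF_j,\qquad \frac1m\sum_jY_jF_j\approx0,\qquad \frac1m\sum_jZ_jF_j\approx0 .
\end{equation}
The commutator bound preceding \eqref{eq:tame} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:few}
\frac1m\sum_j\|\Pi_jF_j\psi\|\le2Lm^{-1/2}\|\psi\|_* .
\end{equation}
Since $X_j=1-2\Pi_j$, this proves the first relation.

Now let $P_j$ be $Y_j$ or $Z_j$. It anticommutes with $X_j$, so $P_j=P_j\Pi_j+\Pi_jP_j$. The first term is controlled by \eqref{eq:few}. For the second, let $v_j=\Pi_jP_jF_j\psi$. The projectors commute and $\Pi_jv_j=v_j$, so $\langle v_j|v_k\rangle=\langle\Pi_kv_j|\Pi_jv_k\rangle$. Consequently
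\[
\Big\|\sum_jv_j\Big\|^2\le\sum_{j,k}\|\Pi_kv_j\|^2
\le\sum_j\Big(\|F_j\psi\|^2+\sum_{k\ne j}\|\Pi_kF_j\psi\|^2\Big)
\le\sum_j\|F_j\psi\|_*^2\le4L^2m\|\psi\|_*^2 .
\]
Dividing by $m^2$ proves \eqref{eq:lln}.

\emph{Step 2: induction over the gates.} Let $W_l=U_l\cdots U_1K(\delta^2\sqrt m,0)$. For $\mu\in\{x,y,z\}$ let $\sigma_i^\mu$ be the Pauli operators, and put $\sigma_i^\mu(l)=W_l^\dagger\sigma_i^\mu W_l$. Let $\mathcal R_i(l)\in SO(3)$ be the rotation about $z$ by $\varphi_i(\delta)$, followed by the rotations that the first $l$ classical maps apply to spin $i$. It is a function of $\xi$, and its first column is the classical spin $s_i(l)$. We show that its entries are smooth and that
\begin{equation}\label{eq:ind}
\sigma_i^\mu(l)\approx\sum_\nu\sigma_i^\nu\,\mathcal R_i^{\mu\nu}(l).
\end{equation}

For $l=0$, equation \eqref{eq:ind} is an equality, since $\varphi_i(\delta)$ does not involve $\xi_i$. The entries are smooth because they are bounded by one and a flip changes $\varphi_i(\delta)$ by at most $2\delta^2/\sqrt m$.

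Assume the claim for $l$. Together with \eqref{eq:lln}, it gives, for all smooth $F_j$,
\begin{equation}\label{eq:avg}
\frac1m\sum_j\sigma_j^z(l)F_j\approx\frac1m\sum_js_j^z(l)F_j .
\end{equation}
A gate $R$ applies the same constant rotation to both sides of \eqref{eq:ind}. A gate $K(\gamma,\gamma')$ leaves $\sigma_i^z(l)$ unchanged and multiplies $\sigma_i^x(l)\pm i\sigma_i^y(l)$ on the right by $e^{\pm i\hat\theta_i}$, where $\hat\theta_i=\gamma(A\sigma^z(l))_i+\gamma'b_i$. By \eqref{eq:avg}, $\hat\theta_i\approx\theta_i$, where $\theta_i=\gamma(As^z(l))_i+\gamma'b_i$ is the classical angle and is smooth. Use \eqref{eq:duh} to replace $e^{\pm i\hat\theta_i}$ by $e^{\pm i\theta_i}$, and then apply \eqref{eq:ind} to the left factor. This proves \eqref{eq:ind} for $l+1$, and the new entries are again smooth.

\emph{Step 3: the energy.} Two applications of \eqref{eq:avg} give
\[
U^\dagger E(Z)U=\frac1m\sum_i\sigma_i^z(d)\Big(\tfrac12(A\sigma^z(d))_i+b_i\Big)
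\approx\frac1m\sum_i\sigma_i^z(d)\Big(\tfrac12(As^z(d))_i+b_i\Big)\approx F_U .\qedhere
\]
\end{proof}

\subsection{Annealing Results}
\subsubsection{Spectral Gap}
\begin{lemma}\label{lem:gap}
Let $V$ be diagonal with $0\le V\le\Lambda$, and let $t=2\Lambda+3$. For every $m\ge1$, the lowest eigenvalue of $H=N+V$ is simple and the gap is at least $t^{-1}e^{-(\Lambda+1)t}$.
\end{lemma}

\begin{proof}
Regard vectors as functions on $\{\pm1\}^m$ with the uniform measure. By the Perron--Frobenius theorem, the lowest eigenvalue $e_0\ge0$ is simple and has a positive eigenfunction. The next eigenvalue satisfies $e_1\le\Lambda+1$ by the min-max principle. A real eigenfunction $\phi$ for $e_1$ is orthogonal to a positive function, so its positive and negative parts $\phi_\pm$ are both nonzero.

The off-diagonal entries of $H$ are nonpositive, so
\[
\langle\phi_+,H\phi_+\rangle=e_1\|\phi_+\|^2+\langle\phi_+,H\phi_-\rangle\le e_1\|\phi_+\|^2,
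\]
and likewise for $\phi_-$. Thus $u=\phi_+/\|\phi_+\|$ and $v=\phi_-/\|\phi_-\|$ are orthonormal and nonnegative, and each has energy at most $e_1$. Jensen's inequality for the density $u^2$ and the logarithmic Sobolev inequality give
\[
\ln\Ex u\ge-\tfrac12\Ex[u^2\ln u^2]\ge-\langle u,Nu\rangle\ge-(\Lambda+1),
\]
and likewise for $v$. Since $N$ has gap one,
\[
\langle u,e^{-tN}v\rangle\ge\Ex u\,\Ex v-e^{-t}\ge e^{1-t}-e^{-t}\ge e^{-t}.
\]

By the Lie product formula, $e^{-tH}\ge e^{-t\Lambda}e^{-tN}$ entry by entry. By Jensen's inequality, $\langle u,e^{-tH}u\rangle$ and $\langle v,e^{-tH}v\rangle$ are at least $e^{-te_1}$. Testing $e^{-tH}$ on $(u+v)/\sqrt2$ therefore gives
\[
e^{-te_0}\ge e^{-te_1}+\langle u,e^{-tH}v\rangle\ge e^{-te_1}+e^{-(\Lambda+1)t}.
\]
The lemma follows from $e^{-te_0}-e^{-te_1}\le t(e_1-e_0)$.
\end{proof}

\subsubsection{Annealing Schedule}
\begin{lemma}\label{lem:anneal}
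Let $\eta\in(0,1)$ and $M,L\ge1$, and put $\lambda=M/\eta$. There are a step $\tau>0$, an integer $q\le L^22^{O(\lambda^2)}$ and a tolerance $\alpha_0\in(0,1)$ with $1/\alpha_0\le2^{O(\lambda^2)}$, all depending only on $\eta,M,L$, such that the following holds for every $m$. Suppose that
\begin{itemize}
\item $V$ is $L$-smooth with $0\le V\le3$;
\item some unit vector $\chi$ has $\langle\chi|N|\chi\rangle\le M$ and $\langle\chi|V|\chi\rangle\le\eta$;
\item $G$ is Hermitian, $\|G\|\le3$, and $\|(G-V)\psi\|\le\alpha_0\|\psi\|_*$ for all $\psi$.
\end{itemize}
Let $\Psi$ be obtained from $|+\rangle^{\otimes m}$ by applying $e^{-i\tau N}e^{-i\tau\lambda(k/q)G}$ for $k=0,\dots,q-1$. Then $\langle\Psi|G|\Psi\rangle\le15\eta$.
\end{lemma}

\begin{proof}
Let $H(s)=N+s\lambda V$. Testing on $\chi$ shows that the ground energy of $H(1)$ is at most $M+\lambda\eta=2\lambda\eta$. Since $N\ge0$, its ground state has $\langle V\rangle\le2\eta$.

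Let $\psi(t)$ solve $i\dot\psi=H(t/T)\psi$ with $\psi(0)=|+\rangle^{\otimes m}$. Apply Lemma~\ref{lem:gap} with $\Lambda=3\lambda$, followed by the adiabatic theorem. Some $T$ with $1\le T\le2^{O(\lambda^2)}$, depending only on $\lambda$ and $\eta$, brings $\psi(T)$ within $\eta$ of that ground state up to a phase. Hence $\langle\psi(T)|V|\psi(T)\rangle\le8\eta$.

Along the evolution, $\frac d{dt}\langle H(t/T)\rangle=\lambda\langle V\rangle/T\le3\lambda/T$, and the initial energy is zero. Therefore $\langle N\rangle\le3\lambda$ and
\begin{equation}\label{eq:low}
\|\psi(t)\|_*\le2\sqrt\lambda\qquad(0\le t\le T).
\end{equation}

We next discretize without using $\|N\|=m$. Let $\tau=T/q\le1$ and $t=k\tau$. Duhamel's formula gives, for $0\le u\le\tau$,
\begin{equation}\label{eq:step}
\psi(t+u)=e^{-iuN}\Big(\psi(t)-i\lambda\int_0^u\frac{t+y}{T}\,e^{iyN}V\psi(t+y)\,dy\Big).
\end{equation}
The inequality $|e^{iy}-1|^2\le2|y|$ implies $\|(e^{\pm iuN}-1)\phi\|\le\sqrt{2u}\,\|\phi\|_*$ for every vector $\phi$. With \eqref{eq:tame}, \eqref{eq:low} and \eqref{eq:step}, this yields
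\[
\|\psi(t+u)-\psi(t)\|=O(\lambda\sqrt\tau),\qquad \|(e^{iuN}-1)V\psi(t)\|=O(L\sqrt{\lambda\tau}).
\]
Substituting these bounds into \eqref{eq:step} gives
\[
\psi(t+\tau)=e^{-i\tau N}\big(1-i\tau\lambda(k/q)V\big)\psi(t)+O(\lambda^2L\tau^{3/2}).
\]
On the other hand, the hypothesis on $G$ and \eqref{eq:low} give
\[
e^{-i\tau\lambda(k/q)G}\psi(t)=\big(1-i\tau\lambda(k/q)V\big)\psi(t)+O(\lambda^2\tau\alpha_0+\lambda^2\tau^2).
\]
Both estimates are evaluated on the exact state $\psi(t)$. The discrete steps are unitary, so the errors add:
\[
\|\Psi-\psi(T)\|=O\big(T\lambda^2(L\sqrt\tau+\alpha_0)\big).
\]
Choose $q$ and $\alpha_0$ so that this is at most $\eta$ and $2\sqrt\lambda\,\alpha_0\le\eta$. This is possible within the stated bounds because $1/\eta\le\lambda$. Then $\langle\psi(T)|G|\psi(T)\rangle\le9\eta$, and so $\langle\Psi|G|\Psi\rangle\le15\eta$.
\end{proof}

\subsection{Base QAOA Algorithm Results}
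\begin{proof}[Proof of Theorem~\ref{thm:base}]
Choose the constants in the following order. None of them depends on $m$, $A$ or $b$.
\begin{enumerate}
\item Let $\eta=\zeta/15$. Let $\delta$ be a small absolute multiple of $\eta^2$, so that the term $O(\sqrt\delta)$ in Lemma~\ref{lem:flow} is at most $\eta$.
\item Take $\lambda,\tau,q,\alpha_0$ from Lemma~\ref{lem:anneal} with $M=\delta^{-4}$ and $L=e^{\pi J}$.
\item Take the gates $U_1,\dots,U_d$ from Lemma~\ref{lem:gates} with $\alpha=\alpha_0/2$.
\item Take $\Gamma$ from Lemma~\ref{lem:mf}, and put $m_0=\max\{\delta^{-6},(2\Gamma/\alpha_0)^2\}$.
\end{enumerate}

Suppose $m\ge m_0$. Let $U$ be the decoder of Lemma~\ref{lem:mf}, and set $V=F-E_*$ and $G=U^\dagger E(Z)U-E_*$. Lemmas~\ref{lem:gates} and~\ref{lem:mf} give $\|(G-V)\psi\|\le\alpha_0\|\psi\|_*$. Lemma~\ref{lem:flow} and \eqref{eq:Elip} supply the other hypotheses of Lemma~\ref{lem:anneal}. Hence
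\[
\langle U\Psi|E(Z)|U\Psi\rangle\le E_*+\zeta .
\]
Up to a global phase, $e^{-i\theta G}=U^\dagger e^{-i\theta E(Z)}U$. So $U\Psi$ is a standard QAOA state, and its angles depend only on $\zeta$ and $m$. Its depth is $O(qd)$. This is $2^{\poly(1/\zeta)}$ because $J$ and $\lambda$ are polynomial in $1/\zeta$.

If $m<m_0$, no decoder is needed. Apply Lemma~\ref{lem:anneal} with $G=V=E(Z)-E_*$, $L=4$, $\chi=|x^*\rangle$ and $M=m_0$. The depth again depends only on $\zeta$.
\end{proof}

\begin{corollary}
Let $\varepsilon,\varrho\in(0,1)$. Consider all graphs on $n$ vertices with weights in $[0,1]$ and total weight at least $\varrho n^2$. One list of angles, of length bounded in terms of $\varepsilon\varrho$ alone, gives standard QAOA an expected Max-Cut ratio of at least $1-\varepsilon$ on all of them.
\end{corollary}

\begin{proof}
Take $m=n$ and $b=0$, and let $a_{ij}$ be the weights. Then $\cut=\mathrm{const}-n^2E/2$ and $\OPT\ge\varrho n^2/2$. Apply Theorem~\ref{thm:base} with $\zeta=\varepsilon\varrho$ and rescale the cost angles.
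\end{proof}

\subsection{Warm-start QAOA Algorithm Results}
Reducing metric instances to dense ones is an idea of Fernandez de la Vega and Kenyon \cite{VK}. The reduction here works by freezing records, so that a warm start can carry it out.

\begin{proof}[Proof of Theorem~\ref{thm:ws}]
Let $S$ be the set of frozen records and $m=n-|S|$. Markov's inequality gives $|S|\le n/\kappa$, so $m\ge n/2$. Averaging the triangle inequality over a third record gives
\begin{equation}\label{eq:tri}
|w_{ij}-r_i|\le r_j .
\end{equation}

\emph{Freezing loses little.} By \eqref{eq:tri}, each of the sums
\[
\sum_{i,j\in S,\ i<j}w_{ij}\qquad\text{and}\qquad\sum_{i\in S,\ j\notin S}|w_{ij}-r_i|
\]
is at most $|S|\,nD\le n^2D/\kappa$. Take an optimal cut $x$. After a global flip, we may assume $\sum_{j\notin S}x_j\le0$. Reset $x_i=+1$ for all $i\in S$. If every weight from $i\in S$ to an unfrozen record were exactly $r_i$, the total weight cut between $S$ and its complement could not decrease. The actual loss is therefore at most the total of the two sums, which is at most $2n^2D/\kappa\le(\varepsilon/2)\OPT$.

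\emph{The remaining problem is dense.} Each frozen qubit stays in $|0\rangle$, which represents $x_i=+1$. On the other qubits, the initial state is $|+\rangle^{\otimes m}$, the mixer is $N$, and the cost is
\[
C=\mathrm{const}-\kappa Dm^2E(Z),\qquad
a_{ij}=\frac{w_{ij}}{2\kappa D},\qquad b_j=\frac1{2\kappa Dm}\sum_{i\in S}w_{ij}.
\]
For unfrozen $i$ and $j$, \eqref{eq:tri} gives $w_{ij}\le2\kappa D$. Also $\sum_{i\in S}w_{ij}\le nr_j\le2\kappa Dm$ for unfrozen $j$. So $E$ has the form \eqref{eq:E}.

Use the angles of Theorem~\ref{thm:base} for $\zeta=\varepsilon/(8\kappa)=\varepsilon^2/128$, with each cost angle divided by $-\kappa Dm^2$. The expected cut is within $\kappa Dm^2\zeta\le(\varepsilon/2)\OPT$ of the best cut that respects the frozen labels. Adding the two losses proves the ratio. The depth bounds follow with $n_0=2m_0(\zeta)$.
\end{proof}

The study in \cite{BP} also compares the output with known labels. For separated clusters, Theorem~\ref{thm:ws} controls this measure as well.

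\begin{corollary}
Suppose the data form two clusters of equal size. Let distances within a cluster be at most $d_{\rm in}$, and let the smallest distance between the clusters be $d_{\rm out}>d_{\rm in}$. Up to exchanging the two labels, the expected fraction of records misassigned by the circuit of Theorem~\ref{thm:ws} is at most $3\varepsilon d_{\rm out}/(d_{\rm out}-d_{\rm in})$.
\end{corollary}

\begin{proof}
Suppose a cut misassigns $k_1$ and $k_2$ records from the two clusters, with $k=k_1+k_2\le n/2$. Compared with the true partition, it loses $kn/2-2k_1k_2\ge kn/4$ pairs between clusters. It gains $kn/2-k_1^2-k_2^2$ pairs within clusters, which is no more than the number it loses. Its value is therefore lower by at least $(d_{\rm out}-d_{\rm in})kn/4$. In particular the true partition is optimal, and $\OPT\le(d_{\rm out}+2d_{\rm in})n^2/4\le3d_{\rm out}n^2/4$. Take expectations and apply Theorem~\ref{thm:ws}.
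\end{proof}

\section{Discussion and Conclusions}
This research turns the five-record observation of \cite{BP} into a guarantee for every finite metric data set. Warm-start QAOA attains any fixed approximation ratio below one at a depth independent of the number of records. It needs no relaxation solver, angle training or post-processing. On dense graphs, standard QAOA has the same guarantee.

The analysis also identifies a mechanism. The annealing stage acts on fluctuations of relative size $m^{-1/2}$ and keeps the mixer energy bounded, which is why its gap does not close as the data set grows. The decoder then converts those fluctuations into a full clustering. The schedule was designed to be provable and is far from practical, and finding a much shorter one with the same guarantee is the natural next step.

\end{document}
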